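\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\title{\Large\bf The Exact Order of the Dimension Estimate for\\ Polynomial Growth Harmonic Functions\\ in Rough Isometry Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Jost showed that on a graph roughly isometric to a group of polynomial volume growth of order $D$, the harmonic functions of growth order $d$ form a space of dimension $O(d^{D-1})$. On Cayley graphs the true exponent is known to be smaller, unless the group is virtually abelian. We strengthen their estimate in two ways. First, it needs no group, no measure and no reversibility: it follows from the elliptic Harnack inequality and a covering bound. Second, we prove a matching lower bound. In the rough isometry class of every such group the order $d^{D-1}$ is attained with uniform constants, and a single graph has dimension at least $c(d/\log\log d)^{D-1}$ for all $d\ge3$.
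\end{abstract}

\section{Introduction}

Finitely generated groups of polynomial volume growth are virtually nilpotent by Gromov's theorem \cite{G}. Kleiner's proof \cite{Kl} of this theorem rests on the fact that their harmonic functions of a given polynomial growth form a finite dimensional space. Hua and Jost \cite{HJ} bounded the dimension of this space by a power of the growth degree, both on Cayley graphs and on graphs roughly isometric to them. In this paper we extend their bound to a much larger class of graphs, and we determine its exact order in the rough isometry class of each group.

The problem comes from Riemannian geometry. Colding and Minicozzi \cite{CM1} proved Yau's conjecture on finite dimensionality for manifolds of nonnegative Ricci curvature. The bound $Cd^{n-1}$ in dimension $n$ is due to them \cite{CM2} and to Li \cite{L}; see also \cite{LW,Le}. If one only knows the Poincar\'e inequality and volume doubling with an exponent $\nu$, these methods give $Cd^{\nu}$, and Delmotte \cite{D1} carried them over to graphs. The last power of $d$ is saved by using finer geometric information, such as the volume of thin annuli.

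Let $X$ be an infinite, connected, locally finite graph with path metric $d^X$, closed balls $B_x(R)$ and a base point $o$. Given weights $p_{xy}>0$ for $x\sim y$, not necessarily symmetric, we call $u$ harmonic at $x$ if $\sum_{y\sim x}p_{xy}(u(y)-u(x))=0$. Unless weights are mentioned, $p_{xy}=1$. Put
$$H^d(X):=\{u:X\to\R\mid u\text{ is harmonic},\ |u(x)|\le C_u(1+d^X(o,x))^d\}.$$
Let $G$ be an infinite finitely generated group whose balls have volume comparable to $R^D$; the integer $D$ is its homogeneous dimension. The main result of \cite{HJ} is that
\begin{equation}\label{HJ}
\dim H^d(X)\le Cd^{D-1},\qquad d\ge1,
\end{equation}
whenever $X$ has bounded degree and is roughly isometric to a Cayley graph of $G$. The proof transports functions to the group and uses Pansu's volume asymptotics there.

For the Cayley graphs themselves, Meyerovitch, Perl, Tointon and Yadin \cite{MPTY}, building on Alexopoulos \cite{Al}, later computed the dimension exactly. It is comparable to $d^{h-1}$, where $h$ is the Hirsch length of $G$, and $h<D$ unless $G$ is virtually abelian. So nothing remains to be improved for Cayley graphs. Their method uses the group action, and to our knowledge \eqref{HJ} has remained the best bound for the other graphs in the class. In particular it was not known whether the right exponent there is $h-1$, $D-1$ or something in between.

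Our first result removes the group from \eqref{HJ}. We consider two conditions.
\begin{itemize}
\item[(H)] For all $x\in X$ and all integers $R\ge1$, every $u\ge0$ that is harmonic on $B_x(2R)$ satisfies $\max_{B_x(R)}u\le C_H\min_{B_x(R)}u$.
\item[(C$_\nu$)] For all $R\ge r\ge1$, the ball $B_o(R)$ can be covered by at most $C_0(R/r)^\nu$ balls of radius $r$.
\end{itemize}

\begin{theorem}\label{T1}
Let $X$, with arbitrary positive weights, satisfy {\rm(H)} and {\rm(C$_\nu$)} for some $\nu\ge1$. Then for $d\geq 1$
$$\dim H^d(X)\le C(C_H,C_0,\nu)\,d^{\nu-1}.$$
\end{theorem}

A graph of bounded degree that satisfies the Poincar\'e inequality and $|B_x(R)|\le C(R/r)^\nu|B_x(r)|$ for $R\ge r\ge1$ has property (H) by \cite{D2}, and property (C$_\nu$) by a packing argument. For all these graphs, Theorem \ref{T1} lowers the exponent from $\nu$ to $\nu-1$. The two hypotheses are stable under rough isometries \cite{CS}, so \eqref{HJ} is a special case. The theorem also covers nonreversible walks satisfying (H), and graphs such as the graphical Sierpi\'nski carpets \cite{BB}.

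The greater part of the paper concerns the lower bound. Fix a torsion-free nilpotent subgroup $\Gamma$ of finite index in $G$, and a finite symmetric generating set $S\not\ni e$ of $\Gamma$. Let $\mathcal X$ be the family of unweighted graphs obtained from the Cayley graph $(\Gamma,S)$ by erecting triangles: for each edge in some set of edges, we add one new vertex and join it to the two ends of that edge. These graphs have degree at most $2|S|$, and contain $(\Gamma,S)$ isometrically as a $1$-dense subset. Hence they are roughly isometric to $G$ with uniform constants.

\begin{theorem}\label{T2}
Let $G$ be any infinite finitely generated group of polynomial volume growth, with homogeneous dimension $D$. There are constants $c,C>0$ such that the following hold.
\begin{itemize}
\item[\rm(a)] For every $d\ge1$,
$$c\,d^{D-1}\le\max_{X\in\mathcal X}\dim H^d(X)\le C\,d^{D-1}.$$
\item[\rm(b)] There is one graph $X\in\mathcal X$ such that for every $d\ge3$,
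$$c\Big(\frac{d}{\log\log d}\Big)^{D-1}\le\dim H^d(X)\le C\,d^{D-1}.$$
\end{itemize}
\end{theorem}

For example, on every Cayley graph of the Heisenberg group the dimension is of order $d^2$, while on a graph obtained from one by erecting triangles it is $d^{3-o(1)}$. In general, the exponent $\limsup_{d\to\infty}\log\dim H^d/\log d$ is constant on the rough isometry class of $G$ only if $G$ is virtually abelian. Benjamini's examples of instability \cite{Ben} are of a different nature, since all our graphs satisfy the Harnack inequality.

Theorem \ref{T1} is proved by following the volume of the unit ball of a space of harmonic functions through the scales, as is done with Gram determinants in \cite{L,LW,Kl}. We use maximum norms, and we count points on $d$ spheres at once, so that no single annulus has to be controlled.

For Theorem \ref{T2} we pass to the asymptotic cone of $\Gamma$ and study operators $\operatorname{div}(a\nabla\cdot)$ whose coefficient is periodic under a dilation. A three circles argument of the kind used by Ding \cite{Di} and Xu \cite{Xu} turns their slowly growing solutions into harmonic functions on a graph. To find many such solutions, we lay about $d^{D-1}$ disjoint wires from the origin to infinity and multiply $a$ by $1+\tau$ on them. At $\tau=\infty$ the wires decouple, and a determinant of Green's function can be bounded from below. Analyticity in $\tau$ then carries this bound to most small $\tau>0$. The use of a complex parameter in this way goes back to Herman \cite{He} for Lyapunov exponents and to Christiansen \cite{Ch} for resonances. Analyticity at infinite contrast is familiar for composites with separated inclusions \cite{Bru}; long wires create poles near $\tau=\infty$, and we have to control them. The wires are thickened by a variant of Rajala's construction of uniform domains \cite{Ra}, followed by a Whitney-type extension in the spirit of Jones \cite{Jo}.

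We do not know for which groups the factor $\log\log d$ in (b) can be removed.

\section{Preliminaries and Notations}

If $\Gamma$ is abelian, the Cayley graph itself gives the lower bounds in Theorem \ref{T2}, by \cite{MPTY}. Outside Section 3 we therefore assume that $\Gamma$ is not abelian, so that $D\ge4$. Constants $c,C>0$ then depend only on $(\Gamma,S)$ and may change from line to line. Constants $c_L,C_L$ may also depend on a parameter $L$.

The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\n$. Let $F$ be a bounded Borel set such that the cells $xF$, $x\in\Gamma$, partition $\n$, and normalize Lebesgue measure by $|F|=1$. Write $\n=\bigoplus V_i$, where $V_i$ is a complement of the $(i+1)$-st term of the lower central series in the $i$-th. Let $\delta_t$ act on $V_i$ by $t^i$; its Jacobian is $t^D$. The product
$$x\cdot_Ry:=\delta_{1/R}(\delta_Rx\cdot\delta_Ry)$$
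is a polynomial in $x,y$ and $1/R$. Its limit $x*y$ as $R\to\infty$ defines a Carnot group $\GG=(\n,*)$, of which the $\delta_t$ are automorphisms; see \cite{Bre}.

Let $S_+$ contain one element of each pair $\{s,s^{-1}\}\subset S$. Let $X_s$ be the left invariant vector field on $\GG$ given by the $V_1$-component of $s$, and put $\nabla u:=(X_su)_{s\in S_+}$. We write $d_c$ for the associated Carnot--Carath\'eodory distance, $\|x\|:=d_c(0,x)$ and $\Omega_r:=\{\|x\|<r\}$. By Guivarc'h's estimate (see \cite{Bre}), the word length of $x\in\Gamma$ is comparable to $\|x\|$. Thus $d^S(x,x')$ is comparable to $R\|(-y)\cdot_Ry'\|$, where $y=\delta_{1/R}x$ and $y'=\delta_{1/R}x'$. In particular, for $y,y'$ in a bounded set and $R$ large, $d^S(x,x')/R$ is small if and only if $y$ is close to $y'$.

We use the following standard estimates. Put $2^*=2D/(D-2)$.
\begin{itemize}
\item The Sobolev inequality $\|u\|_{2^*}\le C\|\nabla u\|_2$ holds for compactly supported functions on $\GG$, and so does its discrete version on $\Gamma$ \cite{VSC}. We denote by $\HH$ the completion of $C_c^\infty(\GG)$ in the norm $\|\nabla u\|_2$.
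\item Let $a$ be measurable with $1\le a\le3$. Weak solutions of $\operatorname{div}(a\nabla u)=0$ are called $a$-solutions. They satisfy the scale invariant Caccioppoli inequality, the $L^2$ mean value inequality and the interior H\"older estimate \cite{SS}. The same three estimates hold for harmonic functions on $(\Gamma,S)$ with conductances in $[1,3]$ \cite{D2}.
\end{itemize}

On $\GG^*:=\GG\setminus\{0\}$ let $\rho$ be the length metric with line element $ds/\|x\|$, where $ds$ is the line element of $d_c$. It is proper and geodesic, and $\delta_2$ is an isometry with compact quotient. We have $|\log\|x\|-\log\|y\||\le\rho(x,y)$, and $\rho(x,y)$ is comparable to $d_c(x,y)/\|x\|$ when either is at most $1/10$. A $\rho$-ball $B$ with center $z$ and radius $r\le1/10$ has measure comparable to $(r\|z\|)^D$. It is a John domain for $d_c$ with a uniform constant, so by \cite{Je} and \cite[Section 9]{HK}
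\begin{equation}\label{PI}
\int_B|u-u_B|^2\le C(r\|z\|)^2\int_B|\nabla u|^2,
\end{equation}
where $u_B$ is the average of $u$ over $B$.

Sets and functions invariant under $\delta_2$ are called \emph{periodic}. For $r\le1/10$ we fix a periodic set $Z(r)\subset\GG^*$, the lift of a maximal $r$-separated set in the quotient. It is $r$-separated for $\rho$, every point is at distance less than $r$ from it, and it consists of at most $Cr^{-D}$ orbits.

For a periodic coefficient $a$, let $\Sol_a\subset L^2(\Omega_1)$ be the Hilbert space of square integrable $a$-solutions on $\Omega_1$, and define
$$T_a:\Sol_a\to\Sol_a,\qquad T_av:=v\circ\delta_{1/2}.$$
This operator is compact by the interior estimates. Let $\mu_1,\mu_2,\dots$ be its eigenvalues, listed with algebraic multiplicity by decreasing modulus, and padded with zeros if necessary. Solutions are bounded near $0$, so $|\mu_i|\le1$. The spectral radius formula for the $k$-th exterior power gives
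\begin{equation}\label{SR}
\lim_{n\to\infty}\|\Lambda^kT_a^n\|^{1/n}=|\mu_1\cdots\mu_k|.
\end{equation}

Finally we recall Cartan's minimum modulus estimate \cite[Lecture 11]{Lev}, transported by a Riemann map.

\begin{lemma}\label{Cartan}
Let $U$ be a domain in the Riemann sphere, conformally equivalent to a disc and containing $\infty$ and $[0,1]$. Let $\Psi$ be holomorphic on $U$, with $|\Psi|\le e^M$ and $|\Psi(\infty)|\ge e^{-M}$, where $M\ge1$. Then for $0<\eta\le1/2$
$$\big|\{\tau\in[0,1]:|\Psi(\tau)|<\eta^{C(U)M}\}\big|\le\eta.$$
\end{lemma}

\section{Harnack inequality and optimal dimension estimate}

In this section we prove the upper bound. Maximum norms do not come from inner products, so we need a substitute for the comparison of Gram determinants.

\begin{lemma}\label{convex}
Let $A\subset A'$ be symmetric convex bodies in $\R^k$. Suppose that $A\cap E\subset\frac1{16}A'$ for a subspace $E$ of codimension at most $m$. Then $\vol A\le4^{-k}8^m\vol A'$.
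\end{lemma}

\begin{proof}
Let $q=\dim E$ and let $\pi$ be the orthogonal projection onto $E^\perp$. Each section of $A$ parallel to $E$ lies in a translate of $2(A\cap E)\subset\frac18(A'\cap E)$. Hence $\vol A\le8^{-q}\vol(A'\cap E)\vol(\pi A')$. By convexity, the section of $A'$ over any point of $\frac12\pi A'$ contains a translate of $\frac12(A'\cap E)$. Hence $\vol A'\ge2^{-k}\vol(A'\cap E)\vol(\pi A')$. Since $q\ge k-m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $d$ is an integer. For a harmonic function $u$, apply (H) to $u-\min_{B_x(3r)}u$. This gives $\osc_{B_x(r)}u\le(1-C_H^{-1})\osc_{B_x(3r)}u$. By iteration there is an integer $b=b(C_H)\geq3$ such that
\begin{equation}\label{osc}
\osc_{B_x(r)}u\le\tfrac1{16}\max_{B_x(br)}|u|
\end{equation}
for all $x$ and all integers $r\ge1$.

Let $K\subset H^d(X)$ have finite dimension $k$, and fix a Lebesgue measure on $K$. For large $R$, the set $A(R):=\{u\in K:\max_{B_o(R)}|u|\le1\}$ is a symmetric convex body. The growth condition gives
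\begin{equation}\label{vollow}
\vol A(R)\ge c_KR^{-kd}.
\end{equation}

Let $r$ be a large power of $2$. Put $R=dbr$ and $R_i=R+ibr$ for $0\le i\le d$, so that $R_d=2R$. For $i<d$, let $Z_i$ be a maximal subset of the sphere $\{d^X(o,\cdot)=R_i\}$ with mutual distances greater than $r$. The union of the $Z_i$ also has mutual distances greater than $r$. Covering $B_o(2R)$ by balls of radius $r/2$, we obtain
$$\sum_{i<d}\#Z_i\le M:=C_0(4bd)^\nu.$$
If $u\in K$ vanishes on $Z_i$, then \eqref{osc} and the maximum principle give
$$\max_{B_o(R_i)}|u|\le\tfrac1{16}\max_{B_o(R_{i+1})}|u|.$$
So Lemma \ref{convex} applies to $A(R_{i+1})\subset A(R_i)$ with $m=\#Z_i$. Multiplying the $d$ inequalities, we get
$$\vol A(2R)\le4^{-kd}8^M\vol A(R).$$
We iterate this along $R,2R,4R,\dots$ and compare with \eqref{vollow}. The result is $2^{-kd}\le4^{-kd}8^M$, that is, $k\le3M/d=3C_0(4b)^\nu d^{\nu-1}$.
\end{proof}

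\section{Periodic operators and harmonic functions on graphs}

In this section $a$ is a periodic measurable function with $1\le a\le3/2$. We realize $\operatorname{div}(a\nabla\cdot)$ as the scaling limit of a graph in $\mathcal X$, and show that eigenvalues of $T_a$ produce harmonic functions on this graph.

At the tip of a triangle, a harmonic function equals the mean of its values at the other two vertices. So harmonic functions on a graph in $\mathcal X$ correspond, with the same growth, to harmonic functions on $(\Gamma,S)$ for conductances $\cc$ that equal $3/2$ on the edges carrying a triangle and $1$ on the others. We index the edges $(x,xs)$ by $\Gamma\times S_+$ and write
$$\partial_su(x):=u(xs)-u(x),\qquad\EE_\cc(u,\varphi):=\sum_{x,s}\cc_s(x)\,\partial_su(x)\,\partial_s\varphi(x).$$
Functions on $\Gamma$ are extended to $\n$ as constants on the cells $xF$. The letter $R$ will denote a power of $2$, and we put $u^R:=u\circ\delta_R$ and $D^Ru:=R(\partial u)^R$. Then
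$$R^{2-D}\EE_\cc(u,\varphi)=\int\sum_s\cc_s^R\,D_s^Ru\,D_s^R\varphi.$$
For $f\in C_c^\infty(\n)$, let $f_R$ be the restriction of $f\circ\delta_{1/R}$ to $\Gamma$. With $y=\delta_{1/R}x$ we have
$$R\,\partial_sf_R(x)=R\big(f(y\cdot_R\delta_{1/R}s)-f(y)\big).$$
The right side is bounded in $C^1$ as a function of $y$, uniformly in $R$, and converges uniformly to $X_sf(y)$.

\begin{lemma}\label{hom}
There are conductances $\cc$ with values in $\{1,3/2\}$ that have the following property. Let $\Omega\subset\n$ be open and let $R\to\infty$ along some sequence. Suppose that $u_R^R\to v$ weakly in $L^2_{loc}(\Omega)$ and that $D^Ru_R$ is bounded in $L^2_{loc}(\Omega)$. Then $\nabla v\in L^2_{loc}(\Omega)$ and
\begin{equation}\label{conv}
R^{2-D}\EE_\cc(u_R,f_R)\to\int a\nabla v\cdot\nabla f\qquad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For each $s\in S_+$, cut every line $x\langle s\rangle$ into segments $\sigma$ whose length is comparable to $(1+\|y\|)^{1/2}$ for all vertices $y$ of $\sigma$. This can be done greedily in both directions from one point of the line. Let $\bar a_\sigma$ be the average of $a$ over the union of the cells $yF$, where $(y,ys)$ runs through the edges of $\sigma$. Let $\cc$ be constant on each $\sigma$, equal to $1$ or $3/2$ with mean $\bar a_\sigma$, independently for different segments. Write $\bar a=\mathbb E\cc$.

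Summation by parts shows that $D^Ru_R\to\nabla v$ weakly. The function $\bar a_s^R$ is the conditional expectation of $a=a\circ\delta_R$ with respect to a partition whose mesh tends to $0$ on bounded sets. Hence $\bar a_s^R\to a$ in $L^2_{loc}$, and \eqref{conv} holds with $\bar a$ in place of $\cc$.

It remains to treat $\xi_R:=(\cc-\bar a)\partial f_R$. Let $P$ be the orthogonal projection of $\ell^2(\Gamma\times S_+)$ onto the closure of the gradients of finitely supported functions. The pairing $\langle\one_\sigma,\partial\varphi\rangle$ is the difference of the values of $\varphi$ at the ends of $\sigma$. So $\|P\one_\sigma\|\le C$ by the Sobolev inequality. With constants depending on $f$, at most $CR^{D-1/2}$ segments meet the support of $\partial f_R$, and they have length at most $CR^{1/2}$. On each of them, $\partial f_R$ is a constant of size $O(R^{-1})$ plus an error $O(R^{-3/2})$. Thus $\|P(\one_\sigma\partial f_R)\|^2\le CR^{-2}$, and independence gives
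$$\mathbb E\,R^{2-D}\|P\xi_R\|^2\le CR^{-1/2}.$$
This is summable over the powers of $2$. We may therefore fix $\cc$ so that $R^{2-D}\|P\xi_R\|^2\to0$ for all $f$ in a countable family. We choose this family so that every test function is a $C^1$ limit of members supported arbitrarily close to its support.

Let $f\in C_c^\infty(\Omega)$ belong to the family, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near its support. Then $\|\partial(\chi_Ru_R)\|^2\le CR^{D-2}$, and for large $R$
$$R^{2-D}\langle\xi_R,\partial u_R\rangle=R^{2-D}\langle P\xi_R,\partial(\chi_Ru_R)\rangle\to0.$$
This proves \eqref{conv} for such $f$. The general case follows by approximation, since $D^Ru_R$ is locally bounded in $L^2$.
\end{proof}

We fix these conductances, and denote the corresponding graph by $X_a\in\mathcal X$. For the rest of the section, harmonic means harmonic for $\cc$.

\begin{lemma}\label{approx}
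{\rm(i)} If $u_R$ is harmonic on $\Gamma\cap\Omega_R$ and $\|u_R^R\|_{L^2(\Omega_1)}\le1$, with $R\to\infty$, then a subsequence of $u_R^R$ converges locally uniformly in $\Omega_1$ to some $v\in\Sol_a$ with $\|v\|\le1$.

{\rm(ii)} For every $a$-solution $v$ on $\Omega_4$ there are functions $u_R$, harmonic on $\Gamma\cap\Omega_R$ for large $R$, such that $u_R^R\to v$ uniformly on $\Omega_1$.
\end{lemma}

\begin{proof}
(i) The discrete mean value and H\"older estimates give a locally uniform limit. The Caccioppoli inequality bounds $D^Ru_R$ in $L^2_{loc}$, so the limit is an $a$-solution by Lemma \ref{hom}.

(ii) Let $\chi\in C_c^\infty(\Omega_3)$ equal $1$ on $\Omega_2$. Put $h=av\nabla\chi$ and $g=-a\nabla v\cdot\nabla\chi$. Both are square integrable and vanish outside $\Omega_3\setminus\Omega_2$, and
$$\int a\nabla(\chi v)\cdot\nabla f=\int(h\cdot\nabla f+gf)\qquad\text{for }f\in C_c^\infty(\n).$$
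By the discrete Sobolev inequality and the Riesz representation theorem, there is $u_R$ such that
$$R^{2-D}\EE_\cc(u_R,\varphi)=\int(h\cdot D^R\varphi+g\varphi^R)$$
for all finitely supported $\varphi$, with $\|u_R^R\|_{2^*}+\|D^Ru_R\|_2$ bounded in $R$. By Lemma \ref{hom}, any weak limit of $u_R^R$ differs from $\chi v$ by an $a$-solution in $L^{2^*}(\GG)$. Such a solution vanishes by the mean value inequality. So $u_R^R\to\chi v$ weakly. For large $R$ the function $u_R$ is harmonic on $\Gamma\cap\Omega_{3R/2}$, and as in (i) the convergence is uniform on $\Omega_1$.
\end{proof}

\begin{proposition}\label{transfer}
For every $d>0$ we have $\dim H^d(X_a)\ge\#\{i:|\mu_i|>2^{-d}\}$.
\end{proposition}

\begin{proof}
Write $T=T_a$. Choose $\theta>2^{-d}$ so close to $2^{-d}$ that no eigenvalue has modulus in $(2^{-d},\theta]$. Then $\Sol_a=V\oplus V'$, where $V$ is the sum of the real generalized eigenspaces with $|\mu_i|>\theta$, the space $V'$ is closed and invariant, and $T|_{V'}$ has spectral radius less than $\theta$. The dimension $k$ of $V$ is the number in the statement.

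The operators $(T/\theta)^q$ on $V'$ and $(T/\theta)^{-q}$ on $V$ tend to $0$ in norm as $q\to\infty$. We can thus fix $q$ such that
\begin{align}
\theta^{-q}\|T^qv\|&\ge2\|v\|&&(v\in V),\label{expand}\\
\theta^{-q}\|T^qv\|&\le\tfrac14\big(\|v\|+\theta^{-2q}\|T^{2q}v\|\big)&&(v\in\Sol_a).\label{three}
\end{align}
For a function $u$ on $\Gamma$, put $y_m(u):=\theta^m\|u\circ\delta_{2^m}\|_{L^2(\Omega_1)}$. We claim that there is $m_0$ such that
\begin{equation}\label{dthree}
y_m(u)\le\tfrac12\big(y_{m+q}(u)+y_{m-q}(u)\big)
\end{equation}
whenever $m\ge m_0$ and $u$ is harmonic on $\Gamma\cap\Omega_{2^{m+q}}$. Otherwise, take counterexamples with $m\to\infty$, normalized by $\|u^R\|_{L^2(\Omega_1)}=1$ for $R=2^{m+q}$. Lemma \ref{approx}(i) gives $v\in\Sol_a$ with $\|v\|\le1$ and
$$\theta^{-q}\|T^qv\|\ge\tfrac12\big(1+\theta^{-2q}\|T^{2q}v\|\big).$$
This contradicts \eqref{three}.

Since $T$ is invertible on $V$, the elements of $V$ extend to $a$-solutions on $\Omega_4$. Apply Lemma \ref{approx}(ii) to a basis of $V$ and use \eqref{expand}. For each large $n\in m_0+q\mathbb N$ we obtain a $k$-dimensional space $K_n$ of functions harmonic on $\Gamma\cap\Omega_{2^n}$, such that $0<y_n(u)\le y_{n-q}(u)$ for all nonzero $u\in K_n$. By \eqref{dthree}, the sequence $y_{m_0}(u),y_{m_0+q}(u),\dots,y_n(u)$ is convex. Its last increment is nonpositive, so it is nonincreasing. In particular $y_{m_0}$ is a Euclidean norm on $K_n$.

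Take a $y_{m_0}$-orthonormal basis of $K_n$, and pass to a pointwise limit along a subsequence $n\to\infty$. The norm $y_{m_0}$ involves only finitely many vertices, so the limits are still orthonormal. They are harmonic on $\Gamma$ and satisfy $y_m\le1$ for all $m\in m_0+q\mathbb N$. Since $\theta^{-m}\le2^{dm}$, the mean value inequality shows that they have growth order at most $d$.
\end{proof}

\section{Wires and the extension inequality}

In this section we construct the sets on which the coefficient will be increased. All distances and balls refer to $\rho$, unless $d_c$ is mentioned. A \emph{wire} is a curve $\gamma:\R\to\GG^*$ such that $\gamma(t+1)=\delta_{2^w}\gamma(t)$ for some integer $w\ge1$. It runs from $0$ to infinity.

\begin{lemma}\label{wires}
For every large $L$ there is a family of $k$ wires, permuted by $\delta_2$ and at mutual distance at least $c/L$, with $cL^{D-1}\le k\le CL^D$.
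\end{lemma}

\begin{proof}
Choose, in a Borel way, a constant speed $d_c$-geodesic $\sigma_g:[0,1]\to\GG$ from $0$ to each $g$. Put $[x,y](t):=x*\sigma_{x^{-1}*y}(t)$. Suppose that $x,y$ are independent random points with densities at most $A$, and that $d_c(x,y)\le\ell$. Substituting $g=x^{-1}*y$ and using the right invariance of Lebesgue measure, we see that
\begin{equation}\label{dens}
[x,y](t)\text{ has density at most }CA^2\ell^D\text{ for each }t.
\end{equation}

Let $r=1/L$. Make $Z(r)$ a directed graph by joining $z$ to $z'$ when $0<\rho(z,z')\le3r$, and consider its finite quotient by $\delta_2$. Define the winding of a circulation in the quotient as the sum over the edges of the flow times $\log_2(\|z'\|/\|z\|)$. A closed walk has winding $w$ exactly when its lift ends at $\delta_{2^w}$ of its starting point.

Fix $x_0\in V_1$ with $\|x_0\|=1$. Let $x,y$ be independent and uniform in the $d_c$-ball of radius $1/10$ about $x_0$. The curve $[x,y]$ followed by $[y,\delta_2x]$ stays in a fixed compact subset of $\GG^*$. Sample it at $CL$ fixed times, so that consecutive samples are within distance $r$, and replace the samples equivariantly by nearest points of $Z(r)$. This gives a random closed walk of winding $1$ in the quotient. By \eqref{dens}, the expected number of its visits to any vertex is at most $CLr^D=CL^{1-D}$.

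A multiple of the expected flow is therefore a nonnegative circulation of winding $cL^{D-1}$ that carries at most $1$ through each vertex. The polytope of nonnegative circulations with these vertex capacities has integral extreme points, by the integrality theorem for network flows. Hence there are vertex-disjoint directed cycles of total winding at least $cL^{D-1}$. Discard those of nonpositive winding. A cycle of winding $w\geq1$ lifts to $w$ paths, each invariant under $\delta_{2^w}$. We obtain $k\ge cL^{D-1}$ disjoint paths in $Z(r)$, permuted by $\delta_2$. Each has a vertex in $\{1\le\|x\|\le2\}$, so $k\le CL^D$.

It remains to separate the paths. Move each vertex $z$ to a uniform random point $\tilde z$ of the ball of radius $r$ about $z$, equivariantly and independently for different orbits. Replace each edge $zz'$ by the arc $[\tilde z,\tilde z']$, doing this for one edge in each orbit and dilating. The arcs have length at most $Cr$.

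Two arcs on different paths can come within distance $r$ only if their four vertices are within $Cr$ of each other. For large $L$ these vertices then lie in four different orbits, so the two arcs are independent. Sample each arc at $\lceil1/\varepsilon\rceil$ equally spaced times. By \eqref{dens}, the arcs come within distance $\varepsilon r$ with probability at most $C\varepsilon^{-2}\varepsilon^D$. Up to $\delta_2$ there are finitely many such events, and each shares a variable with at most $C$ others. Since $D>2$, the Lov\'asz local lemma shows that for a small fixed $\varepsilon$ they can all be avoided.
\end{proof}

Ordinary tubes around the wires need not have the Sobolev extension property. We therefore thicken the wires in infinitely many steps. The choice of radii below is taken from \cite{Ra}.

Let $0<h_0\le1/200$ and $h_{j+1}=bh_j/100$, where $b\in(0,1)$ is a small constant depending only on $(\Gamma,S)$. To the points $z\in Z(h_j)$ we assign radii $r_z\in[3h_j,4h_j]$, periodically, so that
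\begin{equation}\label{gap}
|\rho(z,z')-r_z-r_{z'}|\ge bh_j\qquad\text{for }z\ne z'.
\end{equation}
This can be done one orbit at a time. Indeed, only the boundedly many $z'$ within $9h_j$ of $z$ matter, they lie in other orbits, and each excludes an interval of length $2bh_j$ for $r_z$. We call the open balls with these centers and radii the balls of level $j$. The balls of one level have bounded overlap, even after their radii are multiplied by a fixed factor.

For $Y\subset\GG^*$, let $\BB_0$ be the family of balls of level $0$ whose centers are at distance less than $h_0$ from $Y$. Given $\BB_j$, let $E_j$ be its union, and let $\BB_{j+1}$ be the family of balls of level $j+1$ whose centers are at distance less than $2h_{j+1}$ from $E_j$. Put
$$W(Y):=\bigcup_jE_j.$$
The operation $Y\mapsto W(Y)$ commutes with unions and with $\delta_2$. Since $\rho$ is geodesic, the definitions and \eqref{gap} give the following facts.
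\begin{itemize}
\item[(W1)] If two balls of level $j$ are at distance less than $bh_j$, their intersection contains a ball of radius $bh_j/2$.
\item[(W2)] Each ball of $\BB_{j+1}$ has a parent in $\BB_j$ at distance less than $2h_{j+1}$ from its center. Their intersection contains a ball of radius $h_{j+1}/2$.
\item[(W3)] $W(Y)$ contains the $h_{j+1}$-neighborhood of $E_j$ and lies in its $7h_{j+1}$-neighborhood. It contains $Y$, lies in the $6h_0$-neighborhood of $Y$, and is connected if $Y$ is.
\end{itemize}
For a ball $B$ of level $j$ with center $z$, put $\omega_B:=(h_j\|z\|)^{D-2}$. If $B,B'$ are as in (W1) or (W2), then \eqref{PI} gives
\begin{equation}\label{link}
\omega_B|u_B-u_{B'}|^2\le C\int_{B\cup B'}|\nabla u|^2.
\end{equation}

\begin{lemma}[Extension inequality]\label{ext}
Let $Y\subset\GG^*$ be compact and $W=W(Y)$. For every $u\in\HH$ there is $\tilde u\in\HH$ with $\tilde u=u$ on $W$ and
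$$\int|\nabla\tilde u|^2\le C\Big(\int_W|\nabla u|^2+\sum_{B\in\BB_0}\omega_Bu_B^2\Big).$$
The constant does not depend on $Y$ or $h_0$.
\end{lemma}

\begin{proof}
Let $U_j=\{\rho(\cdot,E_j)<bh_j/4\}$. On $U_j$, the functions $(1-3\rho(\cdot,B)/(bh_j))_+$, $B\in\BB_j$, have sum at least $1/4$. Normalize them to a partition of unity $\varphi_B$ on $U_j$, and put $u_j=\sum_{B\in\BB_j}\varphi_Bu_B$. Let $0\le\psi_j\le1$ be a $C/h_j$-Lipschitz function with compact support in $U_j$, equal to $1$ where $\rho(\cdot,E_j)\le bh_j/8$. Then $W\subset U_{j+1}\subset\{\psi_j=1\}$.

Define compactly supported Lipschitz functions by
$$v_0=\psi_0u_0,\qquad v_j=v_{j-1}+\psi_j(u_j-u_{j-1}).$$
By induction, $v_j=\psi_ju_j+(1-\psi_j)u_{j-1}$ on $U_j$ for $j\ge1$. Moreover $v_J=v_j$ on $U_j\setminus U_{j+1}$ for $J>j$, and $v_J=u_J$ on $W$.

Let $j\ge1$ and $x\in U_j$. Then $v_j(x)$ is a convex combination, with $C/h_j$-Lipschitz weights, of the averages over the balls $B\in\BB_{j-1}\cup\BB_j$ with $\varphi_B(x)>0$. Two such balls of the same level satisfy (W1). The parent of such a ball of level $j$ is within $7h_j<bh_{j-1}/3$ of $x$, so it is one of them too. Hence \eqref{link} gives, almost everywhere in $U_j$,
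\begin{equation}\label{grad}
|\nabla v_j(x)|^2\le C(h_j\|x\|)^{-D}\sum_B\int_B|\nabla u|^2,
\end{equation}
where the sum is over the balls $B\in\BB_{j-1}\cup\BB_j$ within distance $h_{j-1}$ of $x$.

For $j=J$, we integrate \eqref{grad} over $U_J$ and obtain at most $C\int_W|\nabla u|^2$. For $1\le j<J$, we integrate over $U_j\setminus U_{j+1}$, which is disjoint from $W$. By (W3), every point $y$ of a ball that occurs then satisfies
$$h_{j+1}\le\rho(y,\GG^*\setminus W)\le9h_{j-1}.$$
A given $y$ does so for boundedly many $j$, so these integrals add up to at most $C\int_W|\nabla u|^2$. Finally, $\int|\nabla v_0|^2\le C\sum_{B\in\BB_0}\omega_Bu_B^2$, and $v_J=0$ outside $U_0$.

Thus the $v_J$ satisfy the required bound uniformly in $J$. They converge to $u$ at its Lebesgue points in $W$, and we take for $\tilde u$ a weak limit in $\HH$.
\end{proof}

\section{Rough isometries and sharpness of the dimension estimate}

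In this section we show that increasing any coefficient slightly on the wires produces many large eigenvalues of the operator $T_a$. Theorem \ref{T2} will follow by doing this for all $L=2^j$ at once.

Fix a large $L$ and wires $\gamma_1,\dots,\gamma_k$ as in Lemma \ref{wires}. Take $h_0=c/L$ so small that the wires are at least $20h_0$ apart, and define the periodic open set
$$W_L:=W(\gamma_1\cup\dots\cup\gamma_k).$$
For $n\ge1$, let $\gamma_i^n$ be the arc of $\gamma_i$ from its first point of norm $1/2$ to its last point of norm $2^{n+1}$. It lies in $\{c_L\le\|x\|\le C_L2^n\}$. Let $W_{L,n}$ be the union of the disjoint connected open sets $W(\gamma_i^n)$. It coincides with $W_L$ on $\Omega_{2^n}\setminus\Omega_1$.

From now on $\BB_0$ is the family of balls of level $0$ used for $W_{L,n}$, and $N$ is their number. Then $k\le N\le CL^D(n+C_L)$, so
\begin{equation}\label{N}
N\le CnL^D\qquad\text{for }n\ge n_0(L).
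\end{equation}
Choose balls $I_i,O_i\in\BB_0$ containing the initial and the final point of $\gamma_i^n$. Then $I_i\subset\Omega_1$, while $O_i$ is disjoint from $\Omega_{2^n}$. Both have measure at least $c_L$. Let $\chi_i$ be a $C/h_0$-Lipschitz function equal to $1$ on the $6h_0$-neighborhood of $\gamma_i^n$ and to $0$ outside its $7h_0$-neighborhood. Then
\begin{equation}\label{chi}
\int|\nabla\chi_i|^2\le C_L2^{nD}.
\end{equation}

Let $a$ be periodic and measurable with $1\le a\le3/2$. All constants below are independent of $a$. We give $\HH$ the inner product with quadratic form $\EE(u)=\int a|\nabla u|^2$, and define a self-adjoint operator $0\le\KK\le1$ by
$$\langle\KK u,u\rangle=Q(u):=\int_{W_{L,n}}a|\nabla u|^2.$$
Its kernel consists of the functions that are constant on each $W(\gamma_i^n)$. In particular it contains the $\chi_i$.

\begin{lemma}\label{spec}
There is $c_0\in(0,1/2)$, independent of $L$ and $n$, such that the spectrum of $\KK$ in $(0,c_0)$ consists of eigenvalues $\kappa_1\le\dots\le\kappa_m$, counted with multiplicity, with
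$$m\le N,\qquad\kappa_1\cdots\kappa_m\ge C^{-N}.$$
\end{lemma}

\begin{proof}
The intersection graph of the balls of $\BB_0$ that belong to $\gamma_i^n$ is connected and has bounded degree. Choose a spanning tree with root $O_i$, and let $B^+$ be the neighbor of $B\neq O_i$ in the direction of the root. On the space of vectors $t\in\R^{\BB_0}$ that vanish at all roots, consider the quadratic forms
$$\alpha(t)=\sum_B\omega_B(t_B-t_{B^+})^2,\qquad\beta(t)=\sum_B\omega_Bt_B^2,$$
where the sums omit the roots. Let $\lambda_1\le\dots\le\lambda_{N-k}$ be the eigenvalues of $\alpha$ relative to $\beta$. The map $t\mapsto(t_B-t_{B^+})_B$ is triangular with unit diagonal, so the product of all the $\lambda_l$ is $1$. Also $\alpha\le C\beta$, so each $\lambda_l$ is at most $C$. Hence
\begin{equation}\label{tree}
\lambda_1\cdots\lambda_m\ge C^{-N}\qquad\text{for every }m\le N-k.
\end{equation}

Let $u\perp\ker\KK$. Put $u'=u-\sum_iu_{O_i}\chi_i$ and $t(u)=(u'_B)_{B\in\BB_0}$. This vector vanishes at the roots, and $\alpha(t(u))\le C_2Q(u)$ by \eqref{link}. Let $\tilde u$ be the extension of $u'$ given by Lemma \ref{ext}. Then $u-\tilde u\in\ker\KK$, so
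$$\EE(u)\le\EE(\tilde u)\le C_1\big(Q(u)+\beta(t(u))\big),$$
where we may assume $C_1>1$. Put $c_0=1/(2C_1)$. On the spectral subspace of $(0,c_0)$ we have $Q\le c_0\EE$, and hence $\EE(u)\le2C_1\beta(t(u))$. So $u\mapsto t(u)$ is injective on this subspace, whose dimension $m$ is therefore at most $N-k$. On it,
$$\frac{Q(u)}{\EE(u)}\ge\frac1{2C_1C_2}\,\frac{\alpha(t(u))}{\beta(t(u))}.$$
The min-max principle gives $\kappa_l\ge\lambda_l/(2C_1C_2)$, and \eqref{tree} completes the proof.
\end{proof}

Let $g_i,g_i'\in\HH$ represent the functionals $u\mapsto u_{I_i}$ and $u\mapsto u_{O_i}$. By the Sobolev inequality their norms are at most $C_L$. Define
$$f_{L,n}(a,\tau):=\det\big(\langle(1+\tau\KK)^{-1}g_j',g_i\rangle\big)_{i,j=1}^k.$$
For $\tau\in[0,1]$, the function $u_j=(1+\tau\KK)^{-1}g_j'$ is the solution in $\HH$ of
\begin{equation}\label{green}
\int a(1+\tau\one_{W_{L,n}})\nabla u_j\cdot\nabla\varphi=\varphi_{O_j},\qquad\varphi\in\HH,
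\end{equation}
and $f_{L,n}=\det((u_j)_{I_i})$. In particular $f_{L,n}$ is continuous in $(a,\tau)$, with the uniform norm on $a$. The next two lemmas bound it from below and from above.

\begin{lemma}\label{lower}
There is a constant $C_3$ such that for $n\ge n_0(L)$ and $0<\eta\le1/2$,
$$\big|\{\tau\in[0,1]:|f_{L,n}(a,\tau)|<\eta^{C_3nL^D}\}\big|\le\eta.$$
\end{lemma}

\begin{proof}
Let $U$ be the complement, in the Riemann sphere, of the closed $\frac12$-neighborhood of the interval $[-1/c_0,-1]$. It is a fixed simply connected domain containing $[0,1]$ and $\infty$. Put
$$\Psi(\tau):=f_{L,n}(a,\tau)\prod_{l=1}^m\frac{1+\tau\kappa_l}{1+\tau}.$$
This function is holomorphic on $U$ away from $\infty$ and the points $-1/\kappa_l$. For finite $\tau\in U$ we have $|1+\tau\kappa|\ge c_0/2$ for all $\kappa\in\{0\}\cup[c_0,1]$. The spectral theorem therefore gives
$$\|\Lambda^k(1+\tau\KK)^{-1}\|\le(2/c_0)^k\prod_{l=1}^m\max\{1,|1+\tau\kappa_l|^{-1}\}.$$
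Since $1+|\tau|\le5|1+\tau|$ on $U$, it follows that
$$|\Psi|\le C_L(2/c_0)^k5^m\le C_LC^N.$$
In particular, all the singularities of $\Psi$ in $U$ are removable.

As $\tau\to+\infty$, the operator $(1+\tau\KK)^{-1}$ converges strongly to the orthogonal projection $\Pi$ onto $\ker\KK$. On this kernel the averages over $I_i$ and $O_i$ agree, so $\Pi g_i=\Pi g_i'=:e_i$. Hence
$$\Psi(\infty)=\|e_1\wedge\dots\wedge e_k\|^2\,\kappa_1\cdots\kappa_m.$$
The matrix $(\langle e_i,\chi_j\rangle)$ is the identity, so $\|e_1\wedge\dots\wedge e_k\|\prod_j\|\chi_j\|\ge1$. By \eqref{chi} and Lemma \ref{spec},
$$\Psi(\infty)\ge c_L2^{-nkD}C^{-N}.$$
By \eqref{N} and $k\le CL^D$, after increasing $n_0(L)$ we may apply Lemma \ref{Cartan} with $M=CnL^D$. Since $|f_{L,n}|\ge|\Psi|$ on $[0,1]$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
Let $\tau\in[0,1]$ and $\hat a=a(1+\tau\one_{W_L})$. Then
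$$|f_{L,n}(a,\tau)|\le C_L\|\Lambda^kT_{\hat a}^{n-1}\|.$$
\end{lemma}

\begin{proof}
Let $a'=a(1+\tau\one_{W_{L,n}})$, which equals $\hat a$ on $\Omega_{2^n}\setminus\Omega_1$. The functions $u_j$ in \eqref{green} are $a'$-solutions on $\Omega_{2^n}$, with norm at most $C_L$ in $\HH$. Define $w_j\in\HH$ by
$$\int\hat a\nabla w_j\cdot\nabla\varphi=\int_{\Omega_1}(\hat a-a')\nabla u_j\cdot\nabla\varphi,\qquad\varphi\in\HH.$$
Then $v_j=u_j-w_j$ is an $\hat a$-solution on $\Omega_{2^n}$, with norm at most $C_L$ in $\HH$. By the Sobolev inequality, $\hat v_j:=v_j\circ\delta_{2^n}$ has norm at most $C_L$ in $\Sol_{\hat a}$.

Let $a''$ equal $a'$ on $\Omega_1$ and $\hat a$ elsewhere. The equation for $w_j$ can be rewritten as
$$\int a''\nabla w_j\cdot\nabla\varphi=\int_{\Omega_1}(\hat a-a')\nabla v_j\cdot\nabla\varphi.$$
So $w_j$ is obtained from $\nabla v_j|_{\Omega_1}$ by a bounded linear map that does not depend on $j$. By the Caccioppoli inequality, $\nabla v_j|_{\Omega_1}$ is in turn a bounded linear function of $v_j\circ\delta_2=T_{\hat a}^{n-1}\hat v_j\in\Sol_{\hat a}$. Since $I_i\subset\Omega_1$, there are linear functionals $\Phi_i$ on $\Sol_{\hat a}$, of norm at most $C_L$, such that
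$$(u_j)_{I_i}=(v_j+w_j)_{I_i}=\Phi_i(T_{\hat a}^{n-1}\hat v_j).$$
Taking the determinant proves the lemma, as $k$ depends only on $L$.
\end{proof}

\begin{proposition}\label{main}
There are constants $c,C_4,j_0$ with the following property. For any positive numbers $\varepsilon_j$, $j\ge j_0$, with $\sum_j\varepsilon_j\le1/3$, there is $X\in\mathcal X$ such that
$$\dim H^{d_j}(X)\ge c\,2^{j(D-1)}\quad\text{for all }j\ge j_0,\qquad\text{where }d_j:=C_4\,2^j\log(1/\varepsilon_j).$$
\end{proposition}

\begin{proof}
Choose $j_0\geq1$ so that the preceding lemmas apply to $L=2^j$ for $j\ge j_0$. Let $\tau_j$ be independent and uniform in $[0,\varepsilon_j]$, and put
$$a:=\prod_{j\ge j_0}(1+\tau_j\one_{W_{2^j}}).$$
The product converges uniformly, and $1\le a\le e^{1/3}<3/2$. Let $a_j$ be the same product without its $j$-th factor. For $L=2^j$, consider the events
$$A_{j,n}:=\big\{|f_{L,n}(a_j,\tau_j)|<\varepsilon_j^{2C_3nL^D}\big\}.$$
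They are measurable, by the continuity of $f_{L,n}$. Condition on $a_j$ and apply Lemma \ref{lower} with $\eta=\varepsilon_j^2$. This gives $\mathbb P(A_{j,n})\le\varepsilon_j$ for all large $n$, and so $\mathbb P(\liminf_nA_{j,n})\le\varepsilon_j$ by Fatou's lemma. Since $\sum\varepsilon_j<1$, we can fix the $\tau_j$ so that, for every $j$, the event $A_{j,n}$ fails for infinitely many $n$.

Now fix $j$, and let $k\ge cL^{D-1}$ be the number of wires for $L=2^j$. Lemma \ref{upper}, applied to $a_j$ and $\tau_j$, together with \eqref{SR} shows that the eigenvalues of $T_a$ satisfy
$$|\mu_1\cdots\mu_k|\ge\varepsilon_j^{2C_3L^D}.$$
The moduli are decreasing and at most $1$, so the left side is at most $|\mu_{\lceil k/2\rceil}|^{k/2}$. Hence
$$|\mu_{\lceil k/2\rceil}|\ge\varepsilon_j^{4C_3L^D/k}\ge\varepsilon_j^{CL}>2^{-d_j}$$
if $C_4$ is large enough. Proposition \ref{transfer} gives $\dim H^{d_j}(X_a)\ge k/2$. The graph $X_a$ does not depend on $j$, which proves the proposition.
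\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The graphs in $\mathcal X$ satisfy (H) and (C$_D$) with uniform constants, by \cite{CS,D2}. So the upper bounds follow from Theorem \ref{T1}. For the lower bounds we may assume that $d$ is large, because $H^d(X)$ contains the constants.

For (a), let $j$ be the largest integer with $C_42^j\log6\le d$. Apply Proposition \ref{main} with $\varepsilon_j=1/6$, the other terms having sum $1/6$. Then $\dim H^d(X)\ge c2^{j(D-1)}\ge cd^{D-1}$.

For (b), apply Proposition \ref{main} once, with $\varepsilon_j=1/(6j^2)$. Given $d$, let $j$ be the largest integer with $C_42^j\log(6j^2)\le d$. Then $j\le C\log d$, and maximality gives $2^j\ge cd/\log\log d$. Therefore $\dim H^d(X)\ge c(d/\log\log d)^{D-1}$.
\end{proof}

\end{document}
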